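# The discrete Pólya–Schur theorem and the classification of mesh preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all discrete multiplier sequences in the sense of Brändén, Krasikov and Shapiro. Their conjectured characterization is true for sequences with infinitely many nonzero terms. For finitely supported sequences it is false, and we give the correct criterion. We also classify all linear operators that preserve real-rooted polynomials of mesh at least one, which gives a finite difference counterpart of the Borcea–Brändén theorem. Finally, we show that every finite difference operator with polynomial coefficients that preserves this class has constant coefficients.

## 1. Introduction

Let $\mathcal M$ be the set of real polynomials whose zeros are real, simple and at least $1$ apart. Let $\mathcal M^+$ consist of those with no negative zero. Both sets contain all constants, including $0$. Write
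$$(x)_k=x(x-1)\cdots(x-k+1),\qquad \Delta p(x)=p(x)-p(x-1),\qquad \nabla p(x)=p(x+1)-p(x).$$

A real sequence $\alpha=(\alpha_k)_{k\ge0}$ is a *discrete multiplier sequence* if the operator $T_\alpha:(x)_k\mapsto\alpha_k(x)_k$ preserves $\mathcal M^+$. Put
$$\Psi(t)=\sum_k\alpha_k\frac{t^k}{k!},\qquad e^{-t}\Psi(t)=\sum_k\beta_kt^k .$$
Then $T_\alpha=\sum_k\beta_k(x)_k\Delta^k$. Let $\mathcal{LP}^+$ be the class of entire functions
$$c\,t^se^{\sigma t}\prod_i(1+\tau_it),\qquad c>0,\quad s\in\mathbb Z_{\ge0},\quad \sigma,\tau_i\ge0,\quad \sum_i\tau_i<\infty .$$

### Previous results

The classical theory has two main theorems. Pólya and Schur [PS] proved that, for a nonzero nonnegative sequence, $x^k\mapsto\alpha_kx^k$ preserves real-rootedness if and only if $\Psi\in\mathcal{LP}^+$. Borcea and Brändén [BB] classified all linear preservers of real-rootedness.

Brändén, Krasikov and Shapiro [BKS] began the corresponding theory for $\mathcal M$ and $\mathcal M^+$. We use the following results of theirs.

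- **(K1)** An operator $p\mapsto\sum_{j=0}^k a_jp(x-j)$ with constant coefficients preserves $\mathcal M$ if and only if $\sum a_jt^j$ has only real nonnegative zeros.
- **(K2)** The coefficients of $p\in\mathcal M^+$ in the basis $(x)_k$ alternate weakly in sign.
- **(K3)** A discrete multiplier sequence is a classical multiplier sequence, and its nonzero terms have one sign. If $\alpha_{m+2}>0$, then $\alpha_m\le\alpha_{m+1}$.

They gave families of discrete multiplier sequences, chiefly $\alpha_k=\varphi(k)$ with $\varphi\in\mathcal{LP}^+$. Their Conjecture 1 states that a nonnegative sequence with at least three nonzero terms is a discrete multiplier sequence if and only if it is a nondecreasing classical multiplier sequence.

Their other conjecture, on a finite difference convolution, was proved by Leake and Ryder [LR], building on Lamprecht [La]. That result concerns translation-invariant operators. Related work treats complex steps [KTV] and $q$-convolutions [MMP]. To my knowledge, Conjecture 1 has remained open, and no classification of the preservers of $\mathcal M$ was known.

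### New results

**Theorem A.** *A nonzero real sequence $\alpha$ is a discrete multiplier sequence if and only if, after replacing $\alpha$ by $-\alpha$ if necessary, $\Psi\in\mathcal{LP}^+$ and one of the following holds:*

1. *$\alpha_0\le\alpha_1\le\alpha_2\le\cdots$, or equivalently $\sigma\ge1$;*
2. *$\Psi$ is a polynomial of degree $d$, and $\beta_0\le\beta_1\le\dots\le\beta_{d-1}$.*

Thus Conjecture 1 holds for infinite support, and case 2 describes all exceptions to it. For example, $(1,2,1,0,0,\dots)$ is a discrete multiplier sequence.

Let $\mathbb H$ be the open upper half-plane. A polynomial is *stable* if it does not vanish when all its variables lie in $\mathbb H$. Call a real polynomial $G(x,w)$ *mesh-stable* if
$$G(x,w)+v\,G(x+1,w)$$
is stable in $(x,w,v)$. A *two-string polynomial* is a polynomial
$$(x-a)_j\,(x-b)_k,\qquad j,k\ge0,\quad a,b\in\mathbb R,\quad b\ge a+j .$$
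Let $\mathbb R_n[x]$ be the space of real polynomials of degree at most $n$. For a linear map $T:\mathbb R_n[x]\to\mathbb R[x]$ define the symbols
$$G_p(x,w)=T[p(\,\cdot+w)](x).$$

**Theorem B.** *A linear map $T:\mathbb R_n[x]\to\mathbb R[x]$ preserves $\mathcal M$ if and only if one of the following holds:*

1. *the range of $T$ has dimension at most $2$ and is contained in $\mathcal M$;*
2. *there is $\delta\in\{1,-1\}$ such that $G_p(x,\delta w)$ is mesh-stable or zero for every two-string polynomial $p\in\mathbb R_n[x]$.*

*If $T$ annihilates no two-string polynomial, for instance if $T$ is injective, then $T$ preserves $\mathcal M$ if and only if it maps all two-string polynomials into $\mathcal M$.*

Operators on $\mathbb R[x]$ are covered by applying the theorem for every $n$.

The literal analogue of the Borcea–Brändén theorem, which would use only the symbols $T[(x+w)_m]$, is false. On $\mathbb R_3[x]$ take
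$$Tp(x)=2p(x/5)+3p(x/5+1).$$
Then $T(x)_2$ has zeros $-1,0$, and $T(x)_3$ has zeros $0,1,5$. It follows that all the symbols $T[(x+w)_m]$ are mesh-stable. But $T[x(x-1)(x-3)]$ has a double zero at $0$.

The last theorem determines the "discrete hyperbolicity preservers" of [BKS].

**Theorem C.** *A nonzero operator $Tp(x)=\sum_{j=0}^kq_j(x)p(x-j)$ with polynomial coefficients preserves $\mathcal M$ if and only if the $q_j$ are real constants and $\sum q_jt^j$ has only real nonnegative zeros.*

The main new tool is Lemma 2, which produces line segments in $\mathcal M$ through boundary points. It lets us reduce to polynomials whose zeros form very few arithmetic progressions, much as the Grace–Walsh–Szegő theorem reduces to coincident zeros. The induction on interlacing statements in Section 3 is in the spirit of [La, LR]. Lemma 3 adapts the recursion used in [BKS] to prove a theorem of Brenti.

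## 2. Tools

In bounded degree, $\mathcal M$ and $\mathcal M^+$ are closed by Hurwitz's theorem.

Call a point of a compact set $Z$ in a finite-dimensional space *extreme* if it is not interior to a segment contained in $Z$. If $Z$ is nonempty, every linear functional attains its maximum on $Z$ at an extreme point.

We often normalize by $p(-1)=1$. The normalized polynomials of bounded degree with only nonnegative zeros form a compact set. If $r$ is not proportional to $p$, normalization turns a short segment $p+\varepsilon r$ into a segment.

### Interlacing

Let $F,J$ be real-rooted with positive leading coefficients and $\deg J=\deg F+1$. Write $F\prec J$ if their zeros interlace weakly. This is equivalent to
$$\frac JF=au+b-\sum_i\frac{c_i}{u-r_i},\qquad a>0,\quad c_i\ge0, \tag{1}$$
where the $r_i$ are the zeros of $F$. It is also equivalent to $F/J$ having only simple poles, with positive residues [RS, §6.3]. Consequently:

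- for fixed $J$, the set of $F\prec J$ is convex;
- if $F\prec J$, then $F\prec J+cF$ for all real $c$;
- if $E\prec F\prec J$, then $F\prec J-cE$ for all $c\ge0$.

If $J=c\prod_{i=1}^\mu(1+\rho_iu)$ with $c,\rho_i>0$ and $\mu\ge1$, put
$$J^{[i]}=\frac{J}{1+\rho_iu},\qquad J^*=\mu J-uJ'=\sum_iJ^{[i]}.$$
Then $J^*\prec J$.

**Lemma 1.** *A nonzero real-rooted $Q$ lies in $\mathcal M$ if and only if $\operatorname{Im}\big(Q(x-1)/Q(x)\big)\ge0$ on $\mathbb H$. If its zeros are simple, this is equivalent to $Q(y-1)Q'(y)\le0$ at every zero $y$.*

*Proof.* Let $y_1\le\dots\le y_n$ be the zeros. Both conditions say that
$$Q(x-1)=Q(x)\Big(1-\sum_i\frac{c_i}{x-y_i}\Big)\quad\text{with all } c_i\ge0.$$
If $Q\in\mathcal M$, then $Q$ has no zero in $(y_i-1,y_i)$, so the sign condition holds.

Conversely, the $i$th zero of the right side lies in $[y_i,y_{i+1}]$, where $y_{n+1}=\infty$. This is clear when the $y_i$ are distinct and the $c_i$ are positive, and it follows in general by continuity. Hence $y_i+1\le y_{i+1}$. ∎

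### Segments in $\mathcal M$

A *string* of a nonzero $p\in\mathcal M$ is a maximal set of zeros of the form $\{\xi,\xi+1,\dots,\xi+L-1\}$. For a string $I$ put
$$p_I=\sum_{\xi\in I}\frac{p}{x-\xi}.$$

**Lemma 2.** *Let $I,K$ be distinct strings of $p\in\mathcal M$, and let $a,b\ge0$. Then $p+\varepsilon(ap_I-bp_K)\in\mathcal M$ for all sufficiently small real $\varepsilon$, of either sign. The zeros outside $I\cup K$ do not move.*

*Proof.* Put $v_\xi=-a$ on $I$, $v_\xi=b$ on $K$, and $v_\xi=0$ on the other zeros. The polynomial equals $p\cdot\big(1-\varepsilon\sum_\xi v_\xi/(x-\xi)\big)$. Its zero near $\xi$ is real and equals
$$\xi+\varepsilon v_\xi+\varepsilon^2u_\xi+O(\varepsilon^3),\qquad u_\xi=v_\xi\sum_{\xi'\ne\xi}\frac{v_{\xi'}}{\xi-\xi'}.$$
If $v_\xi=0$, this zero is exactly $\xi$. Gaps between different strings remain larger than $1$. So it suffices to show that $u_\xi$ increases strictly along each string that moves.

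Suppose $a>0$. For $\xi\in I$,
$$u_\xi=a^2\sum_{\xi'\in I\setminus\{\xi\}}\frac1{\xi-\xi'}-ab\sum_{\xi'\in K}\frac1{\xi-\xi'}.$$
From the $i$th point of $I$ to the next, the first sum increases by $1/i+1/(|I|-i)$, and the second sum decreases. The argument for $K$ is the same. ∎

### Jensen polynomials and a transform

The Jensen polynomials of $\alpha$ are
$$J_n(u)=\sum_k\binom nk\alpha_ku^k=\sum_{k=0}^n(n)_k\,\beta_k\,u^k(1+u)^{n-k}. \tag{2}$$
They satisfy $nJ_n-uJ_n'=nJ_{n-1}$. They are real-rooted or zero when $\Psi\in\mathcal{LP}^+$ [PS].

In Sections 2–5 we write $T=T_\alpha$. This operator commutes with $x\Delta$, since $x\Delta(x)_k=k(x)_k$. If $T_j$ is the operator of the shifted sequence $(\alpha_{j+k})_{k\ge0}$, then
$$T\big[(x)_jf(x-j)\big]=(x)_j\,(T_jf)(x-j). \tag{3}$$

For real $N$, define a linear map on polynomials of degree less than $N+1$ by
$$B_N[u^k]=(-1)^k\frac{(x)_k}{(N)_k}.$$
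Checking on monomials gives, for $\deg F<N$,
$$B_N[uF]=-\frac xN\,(B_{N-1}F)(x-1),\qquad B_N[(1+u)F]=\frac{N-x}N\,B_{N-1}F. \tag{4}$$
In particular $B_N[(1+u)^n]=(N-x)_n/(N)_n$, and therefore
$$T[(N-x)_n]=(N)_n\,B_NJ_n\qquad(N>n-1). \tag{5}$$

**Lemma 3.** *Let $J=\prod_{i=1}^\mu(1+\rho_iu)$ with all $\rho_i>1$, and let $N>\mu-1$. Then $B_NJ$ has $\mu$ zeros $y_1<\dots<y_\mu$ in $(0,N)$, with gaps larger than $1$. For all $i$ and $l$, the number $(B_{N-1}J^{[i]})(y_l)$ has sign $(-1)^{l-1}$. In particular, $B_{N-1}J^*$ strictly interlaces $B_NJ$.*

*Proof.* For $\mu=1$ we have $B_NJ=1-\rho_1x/N$. For $\mu>1$, put $Q=B_NJ$ and $q=B_{N-1}J^{[i]}$. By (4),
$$NQ(x)=(N-x)q(x)-(\rho_i-1)\,x\,q(x-1).$$
We have $q(0)=1$, and by induction $q$ has zeros $r_1<\dots<r_{\mu-1}$ in $(0,N-1)$ with gaps larger than $1$. So $Q$ has sign $(-1)^l$ at both $r_l$ and $r_l+1$. Also $Q(0)=1$, and $Q(N)$ has sign $(-1)^\mu$. Hence $Q$ has one zero in each of
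$$(0,r_1),\ (r_1+1,r_2),\ \dots,\ (r_{\mu-1}+1,N).$$
All the assertions follow. ∎

## 3. Nondecreasing sequences

We prove a finite-degree statement, which is a discrete Schur–Szegő composition theorem.

**Theorem 4.** *If $\alpha_n>0$ and all zeros of $J_n$ lie in $[-1,0]$, then $T$ preserves $\mathcal M^+\cap\mathbb R_n[x]$.*

*Proof.* By closedness we may assume that the zeros lie in $(-1,0)$. Then $\alpha_0,\dots,\alpha_n>0$. For $m\le n$ we have $J_m^*=mJ_{m-1}$, and $J_m'/m$ is a Jensen polynomial of the shifted sequence. Hence, whenever $j+l\le n$, the $l$th Jensen polynomial of $(\alpha_{j+k})_k$ has all its zeros in $(-1,0)$.

Call $p$ *generic* if $Tp$ has no integer zero. This excludes only countably many hyperplanes, so generic polynomials are dense in $\mathcal M^+$ in each degree.

We prove two statements by induction on $m$. In both, $h\in\mathcal M^+$ has degree $m$, and $y$ is any noninteger real zero of $Th$.

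- $(a_m)$, for $m\le n$: $Th$ is real-rooted, and $(Th)'(y)\cdot T[h/(x-\xi)](y)>0$ for every zero $\xi$ of $h$.
- $(b_m)$, for $m<n$: $(Th)'(y)\cdot T[xh](y)<0$.

Both are trivial for $m=0$.

**Step 1: $(a_{m-1})$ and $(b_{m-1})$ imply $(a_m)$.** Let $g\in\mathcal M^+$ have degree $m-1$. Put $R=T[xg]/Tg$ and $\kappa=\alpha_m/\alpha_{m-1}$. If $g$ is generic, then $R$ has simple real poles with negative residues, so
$$\operatorname{Im}R(z)\ge\kappa\operatorname{Im}z\qquad(z\in\mathbb H).$$
By continuity this holds for every $g$.

Now write $h=(x-\xi)g$. Then $Th=(R-\xi)\,Tg$ is real-rooted. If $Tg(y)=0$, then also $T[xg](y)=0$, contrary to $(b_{m-1})$. So $Tg(y)\ne0$, and $(Th)'(y)=R'(y)\,Tg(y)$ with $R'(y)\ge\kappa>0$. This proves $(a_m)$.

**Step 2: $(a_0),\dots,(a_m)$ imply $(b_m)$.** Fix $y\notin\mathbb Z$ and a sign $\eta$. Consider the compact set
$$Z=\{h\in\mathcal M^+:\ \deg h\le m,\ h(-1)=1,\ Th(y)=0,\ \eta\,(Th)'(y)\ge0\}.$$
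By the hypothesis, the last inequality is strict on $Z$. It suffices to prove $\eta\,T[xh](y)<0$ at each extreme point $h$ of $Z$.

Suppose $h$ has two strings $I,K$ that do not contain $0$. By the hypothesis, $Th_I(y)$ and $Th_K(y)$ both have sign $\eta$. Choose $a,b>0$ with $T[ah_I-bh_K](y)=0$. Lemma 2 then gives a segment in $Z$ through $h$, a contradiction.

So $h$ has at most one such string. It has at least one, since $T(x)_j$ has only integer zeros. Thus
$$h=c\,(x)_jf(x-j),\qquad f=(x-w)_l,\qquad w>0,\quad j\ge0,\quad l\ge1.$$
Put $\tilde f=(x-w)_{l+1}$. Then $xh$ differs from $c\,(x)_j\tilde f(x-j)$ by a constant multiple of $h$. By (3),
$$(Th)'(y)\,T[xh](y)=c^2\,\big((y)_j\big)^2\,(T_jf)'(y-j)\,(T_j\tilde f)(y-j).$$
By (5) and Lemma 3 with $N=w+l$, the polynomial $T_jf$ strictly interlaces $T_j\tilde f$. Both have positive leading coefficients, and $y-j$ is a zero of $T_jf$. So the right side is negative, which proves $(b_m)$.

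**Step 3: the mesh.** Let $p\in\mathcal M^+$ be generic of degree $m\le n$, and put $Q=Tp$. Its zeros are real and simple by $(a_m)$, and positive by (K2). Partial fractions give
$$x\Delta p=mp+\sum_\xi c_\xi\frac p{x-\xi},\qquad c_\xi=-\frac{\xi\,p(\xi-1)}{p'(\xi)}\ge0.$$
Apply $T$, evaluate at a zero $y$ of $Q$, and multiply by $Q'(y)$. By $(a_m)$,
$$-y\,Q(y-1)\,Q'(y)\ge0 .$$
Lemma 1 gives $Q\in\mathcal M^+$. Density finishes the proof. ∎

*Sufficiency of case 1 in Theorem A.* Let $\Psi\in\mathcal{LP}^+$. It has exponential type $\sigma=\limsup\alpha_k^{1/k}$, so a nondecreasing sequence has $\sigma\ge1$. Conversely, $\sigma\ge1$ gives $\beta_k\ge0$ for all $k$, and then $\alpha_n=\sum_k\beta_k(n)_k$ is nondecreasing. (This equivalence is classical; see [CC].)

In this case (2) shows that, for all large $n$, the real-rooted polynomial $J_n$ has degree $n$ and no zeros outside $[-1,0]$. Theorem 4 applies. ∎

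## 4. Finitely supported sequences

Assume case 2 of Theorem A. The case $d=0$ is trivial, so let $d\ge1$. We will show that $T$ maps a class larger than $\mathcal M^+$ into $\mathcal M^+$.

### 4.1 Reduction to strict inequalities

Put $\psi=e^{-t}\Psi$, and let $s$ be its order of vanishing at $0$. By assumption, the Taylor coefficients of $(1-t)\psi$ and of $\psi$ of order less than $d$ are nonnegative. Replacing $\Psi(t)$ by $\Psi(\rho t)$ with $\rho>1$ replaces $(1-t)\psi$ by
$$e^{(\rho-1)t}\big[(1-\rho t)+(\rho-1)t\big]\psi(\rho t),$$
whose coefficients of orders $s,\dots,d-1$ are positive.

Next replace $\Psi(t)$ by $\Psi(t+\varepsilon)$ with $\varepsilon>0$ small. For $k\le s$ this makes $\beta_k$ positive and of exact order $\varepsilon^{s-k}$. By closedness we may therefore assume
$$\alpha_0,\dots,\alpha_d>0,\qquad 0<\beta_0<\beta_1<\dots<\beta_{d-1}. \tag{6}$$

Shifting the sequence replaces $\Psi$ by $\Psi'$, $d$ by $d-1$, and $\beta_k$ by $\beta_k+(k+1)\beta_{k+1}$. So it preserves these assumptions.

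### 4.2 Test polynomials

**Lemma 5.** *Let $n\ge1$, $0<z\le1$ and $J=zJ_n+(1-z)J_{n-1}$. Then $J$ has degree $\mu=\min(n,d)$ and only negative zeros, and all zeros of $J^*$ lie in $(-1,0)$.*

*Proof.* Write $J_n=\alpha_0\prod_{i=1}^\mu(1+\rho_iu)$. Since $J=J_n-\frac{1-z}n\,uJ_n'$, the quotient $J/J_n$ is a real constant plus $\frac{1-z}n\sum_i(1+\rho_iu)^{-1}$. So $J$ is real-rooted. Its coefficients are positive, so $J$ and $J^*$ have only negative zeros. It remains to show that $(-1)^{\mu-1}J^*(-v)>0$ for $v\ge1$.

For $0\le m<d$ put $C_m=J_m+mJ_{m-1}$. With $\beta_{-1}=0$, formulas (2) and (6) give
$$(-1)^mJ_m(-v)=\sum_{k=0}^m(m)_k\,\beta_k\,v^k(v-1)^{m-k}>0,$$
$$(-1)^mC_m(-v)=\sum_{k=0}^m(m)_k\,(v\beta_k-\beta_{k-1})\,v^{k-1}(v-1)^{m-k}>0.$$
If $n\le d$, then $J^*=znJ_{n-1}+(1-z)C_{n-1}$, and we are done.

If $n>d$, then $J^*=zJ_n^*+(1-z)J_{n-1}^*$. For $m\ge d$, comparing coefficients by the beta integral gives
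$$J_m^*(u)=d\binom md\int_0^1t^{d-1}(1-t)^{m-d}\,C_{d-1}(u/t)\,dt .$$
This has sign $(-1)^{d-1}$ for $u\le-1$. ∎

**Lemma 6.** *Let $n\ge1$, let $0\le k\le w$ be real, and put $p=(x-k-1)_{n-1}(x-w)$. Then $Tp\in\mathcal M^+$. If $k>0$, then $Tp$ has degree $\mu=\min(n,d)$, and its zeros are positive with gaps larger than $1$.*

*Proof.* By closedness assume $k>0$. Put $N=k+n-1$ and $z=k/w$. Then $p$ is proportional to $B_N[z(1+u)^n+(1-z)(1+u)^{n-1}]$. So $Tp$ is proportional to $Q=B_NJ$, with $J$ as in Lemma 5. The case $\mu=1$ is clear, so let $\mu\ge2$.

Rescale $J$ so that $F=J^*=\prod_{i=1}^{\mu-1}(1+\rho_iu)$, where all $\rho_i>1$. Lemma 3 applies to both $q=B_NF$ and $q_-=B_{N-1}F$. Denote their increasing zeros by $r_l$ and $s_l$ respectively. By (4),
$$Nq(x)=(N-x)q_-(x)+x\,q_-(x-1).$$
The right side has opposite signs at $s_l$ and $s_l+1$. Hence $s_l<r_l<s_l+1$, and $q_-(r_l)$ has sign $(-1)^l$.

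Now apply (4) and Lemma 3 to the identities
$$uF=(1+u)F-F,\qquad(\rho_i-1)F^{[i]}=\rho_i(1+u)F^{[i]}-F.$$
They show that $B_N[uF](r_l)$ has sign $(-1)^l$, and that $B_N[F^{[i]}](r_l)$ has sign $(-1)^{l-1}$.

By (1), $J=(au+b)F-\sum c_iF^{[i]}$ with $a>0$ and $c_i\ge0$. So $Q(r_l)$ has sign $(-1)^l$. Also $Q(0)>0$, and $Q$ has sign $(-1)^\mu$ near $+\infty$. Thus its zeros satisfy
$$0<y_1<r_1<y_2<\dots<r_{\mu-1}<y_\mu.$$

Finally, $F=\mu J-uJ'$ gives $q=\mu Q-x\Delta Q$. Therefore $y_lQ(y_l-1)=q(y_l)$, which has sign $(-1)^{l-1}$. Since $Q'(y_l)$ has sign $(-1)^l$, Lemma 1 gives $Q\in\mathcal M^+$. No gap equals $1$, because $Q(y_l-1)\ne0$. ∎

### 4.3 A lattice class

Call the intervals $[k,k+1]$, $k=0,1,2,\dots$, *cells*. Let $\mathcal L$ consist of $0$ and the real polynomials whose zeros, counted with multiplicity, can be assigned to distinct cells containing them. This class contains $\mathcal M^+$ and is closed in bounded degree. Noninteger zeros of its nonzero members are simple.

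Let $\mathcal L_n^\circ$ be the set of polynomials of degree $n$ whose values at $0,1,2,\dots$ change sign $n$ times, ignoring zero values. Equivalently, all zeros are positive and there is an integer strictly between any two of them. This set is open, and it is dense in the degree $n$ part of $\mathcal L$.

The monic members of $\mathcal L_n^\circ$ form a connected set: move the zeros far to the right, one at a time, largest first. The discrete Rolle theorem gives $\nabla\mathcal L_n^\circ\subset\mathcal L_{n-1}^\circ$.

**Lemma 7.** *Let $p\in\mathcal L_n^\circ$, and write $\Lambda F=(F(\nabla)p)(0)$. If $F\prec J$ and all zeros of $F$ lie in $(-1,0)$, then $\Lambda F$ and $\Lambda J$ are not both zero.*

*Proof.* Let $f$ have degree $n$ and $n$ sign changes on $\mathbb Z$. Let $\rho>1$, and put
$$g=(1+\rho\nabla)f,\qquad \phi(k)=(1-1/\rho)^{-k}f(k).$$
Then $g(k)$ has the sign of $\phi(k+1)-\phi(k)$. If a sequence tends to $0$ at $-\infty$, as $\phi$ does, its differences change sign at least as often as it does. So $g$, which has degree $n$, also has $n$ sign changes on $\mathbb Z$.

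Suppose $g(0)=0$. Since the zeros of $g$ are simple and strictly separated by integers, $g(-1)g(1)<0$. We claim that
$$f(0)g(1)\le0.$$
Otherwise we may assume that both factors are positive. Then $\phi(-1)>\phi(0)=\phi(1)<\phi(2)$ and $\phi(0)>0$. Replacing $\phi(0)$ and $\phi(1)$ by $-1$ adds two sign changes and leaves the signs of the differences unchanged. So $g$ has at least $n+2$ sign changes, which is impossible.

Apply these observations with $g=F(\nabla)p$ and $f=F^{[i]}(\nabla)p$. If $\Lambda F=0$, then $g(1)\ne0$ and $g(1)\,\Lambda F^{[i]}\le0$ for all $i$. By (1),
$$\Lambda J=a\,g(1)-\sum_ic_i\,\Lambda F^{[i]}$$
with $a>0$ and $c_i\ge0$. This is nonzero. ∎

**Lemma 8.** $T(\mathcal L)\subset\mathcal L$.

*Proof.* Let $p\in\mathcal L_n^\circ$ with $n\ge1$. By Newton's formula,
$$Q=Tp=\sum_k\alpha_k\,\nabla^kp(0)\binom xk .$$
So $Q$ has degree $\mu=\min(n,d)$, $Q(0)\ne0$, and $Q(m)=\Lambda J_m$ for integers $m\ge0$. We claim that for integers $m\ge1$,
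$$Q(m)=0\quad\Longrightarrow\quad Q(m-1)\,Q(m+1)<0. \tag{7}$$

Suppose $m<d$. By Lemma 5, Lemma 7 applies to $J_{m-1}\prec J_m$, and to $J_m\prec J_{m+1}-cJ_{m-1}$ for every $c\ge0$. Thus $Q(m-1)\ne0$, and $Q(m+1)\ne cQ(m-1)$ for every $c\ge0$. This is (7).

Suppose $m\ge d$. Then
$$J_m^*=mJ_{m-1}-(m-d)J_m,\qquad J_{m+1}^*=(m+1)J_m-(m+1-d)J_{m+1}.$$
We have $J_m^*\prec J_m$. The second identity and $J_{m+1}^*\prec J_{m+1}$ give $J_{m+1}^*\prec J_m$. So every convex combination $F$ of $J_m^*$ and $J_{m+1}^*$ satisfies $F\prec J_m$, and by Lemma 5 its zeros lie in $(-1,0)$. Lemma 7 gives $\Lambda F\ne0$ for all these $F$. Hence
$$\Lambda J_m^*=m\,Q(m-1)\qquad\text{and}\qquad\Lambda J_{m+1}^*=-(m+1-d)\,Q(m+1)$$
are nonzero and have the same sign. Again (7) follows.

By (7), the number of sign changes of $Q(0),Q(1),\dots$ is a locally constant function of $p\in\mathcal L_n^\circ$. By Lemma 6 it equals $\mu$ for $p=(x-\frac12)_n$. Connectedness gives $T(\mathcal L_n^\circ)\subset\mathcal L_\mu^\circ$. Now take closures. ∎

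### 4.4 Sufficiency of case 2

**Proposition 9.** $T(\mathcal L)\subset\mathcal M^+$.

*Proof.* Fix $n$, a real $y\notin\mathbb Z$ and a sign $\eta$. Consider the compact set
$$Z=\{p\in\mathcal L:\ \deg p\le n,\ p(-1)=1,\ Tp(y)=0,\ \eta\,(Tp)'(y)\ge0\}.$$
We show that $\eta\,Tp(y-1)\le0$ on $Z$. It suffices to treat an extreme point $p$. If $(Tp)'(y)=0$, then $Tp=0$ by Lemma 8. So assume $\eta\,(Tp)'(y)>0$.

Let $a_0<a_1<\cdots$ be the nonnegative integers at which $p$ does not vanish, and put $j=a_0$. Counting cells shows two things.

- The zeros of $p$ in $[0,j)$ are exactly $0,\dots,j-1$, and they are simple.
- The zeros in a *block* $(a_i,a_{i+1})$ are the integers in that block together with at most one extra zero. The extra zero may coincide with one of those integers.

Conversely, the integers in a block together with any one further point of the block can be assigned to distinct cells of that block.

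In each block containing zeros, select the extra zero if there is one, and any zero otherwise. The selected zeros can be moved slightly, in either direction, without leaving $\mathcal L$. If there were two selected zeros $\xi\ne\xi'$, we could choose real $(a,b)\ne(0,0)$ such that
$$r=a\frac p{x-\xi}+b\frac p{x-\xi'}$$
satisfies $Tr(y)=0$. Then $p+\varepsilon r$ would give a segment in $Z$ through $p$.

So at most one block contains zeros. Hence $p=c\,(x)_jf(x-j)$, where $f=1$ or $f$ has the form in Lemma 6. If $j\ge d$ or $f=1$, then $T_jf$ is constant. Otherwise Lemma 6 applies to $T_j$. In both cases (3) gives $Tp\in\mathcal M^+$, so $\eta\,Tp(y-1)\le0$ by Lemma 1.

We have proved that $Tp(y-1)\,(Tp)'(y)\le0$ for every $p\in\mathcal L$ and every noninteger zero $y$ of $Tp$. By Lemmas 1 and 8, $Tp\in\mathcal M^+$ whenever $Tp$ has no integer zero. Such $p$ are dense in $\mathcal L$ in each degree. ∎

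## 5. Necessity in Theorem A

Let $\alpha\ne0$ be a discrete multiplier sequence. By (K3) and [PS], we may assume $\Psi\in\mathcal{LP}^+$. If $\Psi$ is not a polynomial, then all $\alpha_k$ from the first nonzero one onward are positive. So $\alpha$ is nondecreasing by (K3).

Suppose $\Psi$ is a polynomial of degree $d$. For $d\le1$ there is nothing to prove, so let $d\ge2$. The polynomial $Tp$ depends only on the vector $(p(0),\dots,p(d))$.

Fix $w>0$ and $0<\lambda<1$. For large integers $M$, the polynomials
$$(x-w)_d\prod_{M\le i\le M/\lambda}\Big(1-\frac xi\Big)$$
lie in $\mathcal M^+$, and they converge to $(x-w)_d\,\lambda^x$ as $M\to\infty$. Take $w=\varepsilon d\lambda^d$ with $\varepsilon>0$, divide by $d!\,\lambda^d$, and let $\lambda\to0$. The vector of values tends to $((-1)^d\varepsilon,0,\dots,0,1)$. By closedness,
$$\frac{\alpha_d}{d!}(x)_d+(-1)^d\varepsilon R(x)\in\mathcal M^+,\qquad\text{where } R(x)=\sum_i(-1)^i\alpha_i\binom xi .$$

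By (2), $R(k)=J_k(-1)=(-1)^kk!\,\beta_k$. So for $0\le k<d$, the zero of this polynomial near $k$ is
$$k+\varepsilon\,\frac d{\alpha_d}\,(d-1)_k\,\beta_k+O(\varepsilon^2).$$
Therefore $(d-1)_k\beta_k$ is nonnegative and nondecreasing for $0\le k<d$. In particular $\beta_{d-2}\le\beta_{d-1}$, and the zero terms among $\beta_0,\dots,\beta_{d-1}$ come first.

The function $e^{-t}\Psi$ is a limit of real-rooted polynomials, so Newton's inequalities give $\beta_k^2\ge\beta_{k-1}\beta_{k+1}$. Descending induction now yields $\beta_0\le\dots\le\beta_{d-1}$. This completes the proof of Theorem A. ∎

## 6. A Grace theorem for mesh at least one

Let $\ell$ be a nonzero linear functional on complex polynomials of degree at most $n$. Let $r$ be least with $\ell(x^r)\ne0$, and put
$$\hat p(w)=\ell\big(p(\,\cdot+w)\big)=\sum_{k\ge r}\frac{\ell(x^k)}{k!}\,p^{(k)}(w). \tag{8}$$
If $\deg p\ge r$, then $\hat p$ is nonzero and has degree $\deg p-r$.

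**Theorem 10.** *Suppose $\hat p$ has no zero in $\mathbb H$ for every two-string polynomial $p$ with $r\le\deg p\le n$. Then the same holds for every $p\in\mathcal M$ with $r\le\deg p\le n$.*

*Proof.* Suppose not, and let $m>r$ be the least degree of a counterexample. Let $t>0$ be the supremum of the imaginary parts of the zeros of $\hat p$, over all $p\in\mathcal M$ of degree $m$.

This supremum is finite by (8), because $q=p^{(r)}$ is real-rooted and so $|q^{(k)}(w)/q(w)|\le(m/\operatorname{Im}w)^k$ on $\mathbb H$. Put
$$Z=\{p\in\mathcal M:\ p\text{ is monic of degree }m,\ \hat p(it)=0\}.$$

**Step 1: $Z$ is nonempty and compact.** Since $\mathcal M$ is invariant under real translations, both assertions follow from this claim: if $p_\nu\in\mathcal M$ are monic of degree $m$, $\hat p_\nu(it_\nu)=0$ and $t_\nu\to t$, then the zeros of the $p_\nu$ are bounded.

Suppose they are not. We pass to subsequences as needed. Suitable multiples of $p_\nu$ converge to a nonzero $q\in\mathcal M$ with $\deg q<m$ and $\hat q(it)=0$. By minimality of $m$, we have $\deg q<r$. So the $(r+1)$st smallest modulus $R_\nu$ of a zero of $p_\nu$ tends to infinity.

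Multiples of $p_\nu(R_\nu x)$ converge to a real-rooted $f$ of degree at least $r+1$ that vanishes at $0$ to order at most $r$. A multiple zero of the derivative of a real-rooted polynomial is a zero of that polynomial. Hence $f^{(r)}$ has at most a simple zero at $0$. It follows that all zeros of $p_\nu^{(r)}$, with at most one exception, tend to infinity.

Thus multiples of $p_\nu^{(r)}$ converge to a nonzero real polynomial of degree at most $1$. This limit equals $g^{(r)}$, where $g$ is a multiple of $(x)_r$ or of some $(x-a)_{r+1}$. By (8), $\hat g(it)=0$, contrary to the hypothesis.

**Step 2: an extreme point of $Z$ has at most two strings.** Let $p\in Z$ have at least three strings. For each string $I$ put $\zeta_I=\widehat{p_I}(it)$.

Suppose $\zeta_I\ne0$. Near $it$ we have
$$\hat p(w)/\widehat{p_I}(w)=c\,(w-it)^k+\cdots,\qquad c\ne0,\quad k\ge1 .$$
By Lemma 2, $p+\varepsilon p_I\in\mathcal M$ for all small real $\varepsilon$. So, by the definition of $t$, this quotient takes no small real value in the half-plane $\operatorname{Im}w>t$.

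On the other hand, the quotient is real along $2k$ arcs that leave $it$ at equal angles. None of them can enter that half-plane, so $k=1$ and $c$ is real. Thus $\zeta_I$ is a real multiple of $\hat p'(it)$.

All the $\zeta_I$ therefore lie on one real line through $0$. Since there are at least three strings, two of these numbers lie on the same closed ray. So $a\zeta_I=b\zeta_K$ for some $I\ne K$ and some $a,b\ge0$, not both zero. By Lemma 2, $p+\varepsilon(ap_I-bp_K)$ is a segment in $Z$, and $p$ is not extreme.

By Steps 1 and 2, $Z$ contains a two-string polynomial. This contradicts the hypothesis. ∎

## 7. Proofs of Theorems B and C

By Lemma 1 and Hurwitz's theorem, a nonzero real $q$ lies in $\mathcal M$ if and only if $q(x)+v\,q(x+1)$ is stable. We need a version with a parameter.

**Lemma 11.** *A real polynomial $G(x,w)$ is mesh-stable if and only if it is stable and $G(\cdot,w)\in\mathcal M$ for every real $w$.*

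*Proof.* The forward implication follows from Hurwitz's theorem, by letting $v\to0$ or letting $w$ tend to a real number.

For the converse, first divide out all factors $w-w_0$ with $w_0$ real. Since $\mathcal M$ is closed, the hypotheses persist, and the leading coefficient of $G$ in $w$ lies in $\mathcal M$.

Fix $x\in\mathbb H$. The rational function $w\mapsto G(x,w)/G(x+1,w)$ now has no pole in the closed upper half-plane or at infinity. Its imaginary part is nonnegative on $\mathbb R$ by Lemma 1, and hence on $\mathbb H$ by the minimum principle. So it never equals $-v$ with $v\in\mathbb H$. ∎

### Sufficiency in Theorem B

Case 1 is clear. Assume case 2 and $T\ne0$, and let $r$ be least with $T(x^r)\ne0$. For $z,v\in\mathbb H$ define
$$\ell(f)=Tf(z)+v\,Tf(z+1). \tag{9}$$
Then $\hat p(w)=G_p(z,w)+v\,G_p(z+1,w)$. Since $G_{(x)_r}=T(x^r)$ is mesh-stable, $\ell(x^r)\ne0$.

Apply Theorem 10 to $\ell$ if $\delta=1$, and to the conjugate functional if $\delta=-1$. It shows that $G_p(x,\delta w)$ is mesh-stable for every $p\in\mathcal M$ with $r\le\deg p\le n$. By Lemma 11, $Tp=G_p(\cdot,0)\in\mathcal M$. If $\deg p<r$, then $Tp=0$.

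### Necessity in Theorem B

Let $T$ preserve $\mathcal M$. For $p\in\mathbb R_n[x]$, let $W_p$ be the differential operator with constant coefficients on $\mathbb R_n[x]$ such that $W_px^n=p$. These operators commute, so $W_pf=W_fp$.

If $f$ is real-rooted, Walsh's theorem [W] says that $W_f$ preserves real-rootedness. By the Hermite–Kakeya–Obreschkoff theorem [RS, §6.3], it then preserves interlacing. Moreover $W_f$ commutes with translations, and $p\in\mathcal M$ means that $p(x)$ and $p(x-1)$ interlace. So $W_fp\in\mathcal M$ for all $p\in\mathcal M$.

Let $p\in\mathcal M$ be monic of degree $n$. By the above, $L=TW_p$ maps real-rooted polynomials into $\mathcal M$. It has the same range as $T$, because $W_p$ is invertible. Also $L[(x+w)^n]=G_p(x,w)$.

*Rank at most $2$.* Rank at most $1$ is clear. For rank $2$, we use the fact that every hyperplane of $\mathbb R_n[x]$ is spanned by real-rooted polynomials.

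This fact is clear for $\mathbb R_{n-1}[x]$. For any other hyperplane, the defining functional evaluated at $\prod(x-x_i)$ is a nonconstant symmetric multiaffine function. It therefore takes both signs on the connected set $x_1<\dots<x_n$. So the hyperplane meets the interior of the set of real-rooted polynomials, and the fact follows.

Apply this to the preimage under $L$ of a line through $0$ in the range. That line contains a nonzero member of $\mathcal M$, so it lies in $\mathcal M$. This is case 1.

*Rank at least $3$.* The Borcea–Brändén theorem [BB] says that if $L$ preserves real-rootedness on $\mathbb R_n[x]$ and has rank at least $3$, then $L[(x+w)^n]$ or $L[(x-w)^n]$ is stable. So $G_p(x,\delta w)$ is stable for some sign $\delta$.

It cannot be stable for both signs. Otherwise its zeros in $w$ would be real for every $x\in\mathbb H$, hence independent of $x$ by the open mapping theorem. Then $G_p=f(x)g(w)$, and $L$ would have rank $1$.

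Each of the two alternatives is a closed condition on $p$, and the monic members of $\mathcal M$ of degree $n$ form a connected set. So $\delta$ does not depend on $p$. By Lemma 11, $G_p(x,\delta w)$ is mesh-stable. Members of $\mathcal M$ of lower degree are limits of members of degree $n$, so case 2 follows from Hurwitz's theorem.

### The last assertion of Theorem B

Suppose $T$ maps every two-string polynomial to a nonzero member of $\mathcal M$. Then the functional (9) vanishes on no two-string polynomial. For a two-string $p$ of degree $m$, it follows that $\hat p$ has degree $m$ and no real zeros. By connectedness, its number $\nu_m$ of zeros in $\mathbb H$ does not depend on $p$, $z$ or $v$.

Take $p=(x)_{m-1}(x-c)$ and let $c\to+\infty$. Then
$$-\frac{\hat p(w)}c\to\widehat{(x)_{m-1}}(w),\qquad\frac{\hat p(w+c)}{c^{m-1}}\to\hat x(w).$$
Hence $\nu_m=\nu_{m-1}+\nu_1$, and so $\nu_m=m\nu_1$. Case 2 therefore holds, with $\delta=1$ if $\nu_1=0$ and $\delta=-1$ if $\nu_1=1$. ∎

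### Proof of Theorem C

Suppose $T$ preserves $\mathcal M$. Since $\mathcal M$ spans $\mathbb R[x]$, the $q_j$ are real. Fix $t>0$ and let
$$p_M(x)=\prod_{-M\le i\le tM}(x-i).$$
As $M\to\infty$,
$$\frac{p_M(x-1)}{p_M(x)}=\frac{x-1-\lfloor tM\rfloor}{x+M}\to-t .$$
So $Tp_M/p_M$ converges locally uniformly on $\mathbb C$ to $P_t(x)=\sum_jq_j(x)(-t)^j$.

Suppose $P_t$ is not constant, and choose a disc about $0$ containing one of its zeros. For large $M$, the nonzero polynomial $Tp_M$ vanishes at every integer in the disc. By Hurwitz's theorem it has a further zero there, counted with multiplicity. This is impossible in $\mathcal M$.

Thus $P_t$ is constant in $x$ for every $t>0$, so every $q_j$ is constant. The rest is (K1). ∎
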